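# Searching for Gravitational Waves with All Modes of a CMS Cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cavity in the CMS solenoid has been proposed as a gravitational wave detector with a single resonance at 48 MHz. We determine the largest broadband signal that any shielded, passive, non-magnetic structure can draw from such a magnet. Over a wide band, none absorbs more than the free-space Gertsenshtein power, and an empty convex cavity attains this limit for all directions and both polarizations at once. The summed form factor of its modes therefore grows linearly with bandwidth. We also bound the number of antennas needed to collect the signal. At leading order in the bandwidth, reading out the proposed cavity up to 1 GHz (10 GHz) extends its range for primordial black hole inspirals by a factor of about 10 (25), at equal noise temperature, efficiency and threshold. This is 2.3 (5.4) times a ceiling that we prove for all arrays of single-frequency cavities in the same volume.

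## 1 Introduction

Gravitational waves (GWs) have been observed in the audio band since 2015 [1], but none has been seen at MHz or GHz frequencies. A signal there would point to new physics [2], for instance to binaries of light primordial black holes (PBHs) [3].

At these frequencies a GW can be detected through its conversion into photons in a static magnetic field $B_0$ [4]. A cavity mode with frequency $\omega_n$ and quality factor $Q$, driven on resonance by a strain $h_0$, absorbs the power [5]

$$
P_{sig}=\omega_n Q\,U\,C_n h_0^2,\qquad U=\frac{B_0^2V}{2\mu_0}. \tag{1}
$$

Here $V$ is the volume. The form factor $C_n$ is related to the coupling $\eta_n$ of [5] by $C_n=\eta_n^2(\omega_n/c)^2V^{2/3}$. Schmieden and Schott [6] proposed to install a cavity in the magnet of the Compact Muon Solenoid (CMS). For their first set of parameters they estimated a sensitivity of $h_0=2.7\cdot10^{-24}$ at 48 MHz.

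The motion of the walls has since been treated consistently [7, 8], and form factors of low modes have been computed for cylinders, spheres and detector networks [9, 10]. An inspiral deposits an energy in each mode that a high $Q$ does not increase [9], but it sweeps through many modes [11]. The work closest to ours is that of Shang et al. [12], who showed numerically that 18 modes of a nine-cell cavity act as a detector array. Domcke, Ellis and Kopp [13] compared dielectric stacks with broadband conversion in an empty magnet instrumented at one end. These studies treat particular designs. They leave open what all modes together can provide, and whether another structure could provide more.

For axion dark matter the answer is known. The source has the same spatial profile at every frequency, so the form factors sum to at most one [14, 15]. This argument fails for a GW, whose profile changes with frequency. We prove that the correct statement for an empty convex cavity is

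$$
\sum_{\omega_n\in I}C_n\simeq\frac{\Delta\omega}{2\pi c}\,\frac{\Sigma}{V},\qquad 
\Sigma=\sin^2\theta\int \ell^2\,d^2x_\perp , \tag{2}
$$

and that no passive structure in the same volume does better. Here $I$ is any wide band of width $\Delta\omega$, $\theta$ is the angle between the GW and the field, and $\ell(\mathbf x_\perp)$ is the length of the chord along which the GW crosses the cavity.

Section 2 describes the magnet and the class of detectors. We prove eq. (2) in Section 3 and treat the readout in Section 4. Section 5 gives the sensitivity at CMS.

## 2 The CMS Magnet as a Conversion Volume

We keep the cylinder of [6], with $R=2.4$ m, $L=10$ m and $V=181\ \mathrm{m^3}$. We also keep the uniform axial field $B_0=4$ T used in its estimates, so that $U=1.15$ GJ. The actual field is 3.8 T and uniform to 5%. The general results hold for any bounded convex region $\Omega$ with piecewise smooth boundary. In derivations we set $c=\mu_0=1$.

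We use transverse-traceless coordinates. In them the apparatus is at rest, up to corrections suppressed by the speed of sound [7, 9]. The wave is

$$
h_{ij}=h(t-s)\,e_{ij},\qquad s=\hat{\mathbf k}\cdot\mathbf x ,
$$

with a real polarization tensor normalized to $e_{ij}e_{ij}=2$. We choose the origin so that $|s|\le D/2$, where $D$ is the width of $\Omega$ along $\hat{\mathbf k}$. The vector $m_i=e_{iz}$ is perpendicular to $\hat{\mathbf k}$ and has length $\sin\theta$. The GW acts as a magnetization $-B_0h\,\mathbf m$ [13], so the signal fields obey

$$
\partial_t\mathbf E=\nabla\times\mathbf H-\mathbf J,\qquad 
\partial_t\mathbf H=-\nabla\times\mathbf E+B_0\dot h(t-s)\,\mathbf m. \tag{3}
$$

By a *passive detector* we mean any shielded, time-independent arrangement of walls and non-magnetic linear media inside $\Omega$ with the following properties. For time dependence $e^{pt}$ with $\operatorname{Re}p>0$:

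- The media obey $\mathbf J=\sigma(\mathbf x,p)\mathbf E$ with $\operatorname{Re}\sigma\ge0$.
- The walls have a local surface impedance $Z(\mathbf x,p)$ with $\operatorname{Re}Z\ge0$.

Both functions are analytic in $p$. The class contains multi-cell cavities, cavity arrays, dielectric stacks and plasmas, with receivers represented by resistive loads. The *empty cavity* has $\sigma=0$ and no wall other than $\partial\Omega$.

For a source $e^{p(t-s)}\mathbf m$, write $(\mathbf E,\mathbf H)=e^{p(t-s)}(\mathbf e,\mathbf b)$. Then eq. (3) becomes

$$
p(\mathbf e+\hat{\mathbf k}\times\mathbf b)=\nabla\times\mathbf b-\sigma\mathbf e,\qquad 
p(\mathbf b-\hat{\mathbf k}\times\mathbf e)=\mathbf m-\nabla\times\mathbf e. \tag{4}
$$

We define the response function

$$
Y(p)=\int\mathbf m\cdot\mathbf b\;d^3x .
$$

By Poynting's theorem, a monochromatic GW supplies the power $\frac12\omega^2h_0^2B_0^2\operatorname{Re}Y(i\omega)$.

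The function $Y$ is analytic for $\gamma=\operatorname{Re}p>0$. We show below that $\operatorname{Re}Y$ is non-negative there and bounded for $\gamma\ge 1/D$. The Herglotz representation therefore defines a positive measure $dC$ through

$$
\operatorname{Re}Y(\gamma+i\omega)=\frac V2\int\frac{\gamma\;dC(\omega')}{\gamma^2+(\omega-\omega')^2}. \tag{5}
$$

A transient with Fourier transform $\tilde h(\omega)=\int h\,e^{-i\omega t}dt$ deposits the energy

$$
W=U\int_0^\infty\omega^2|\tilde h(\omega)|^2\,dC(\omega). \tag{6}
$$

To identify $dC$, take a lossless cavity with real orthonormal magnetic modes $\mathbf b_n$, static ones included. Expanding in these modes gives

$$
Y=\sum_n\frac{p\,F_n(p)F_n(-p)}{p^2+\omega_n^2},\qquad F_n(p)=\int\mathbf m\cdot\mathbf b_n\,e^{-ps}\,d^3x .
$$

This is imaginary on the imaginary axis, away from its poles. At positive frequencies $dC$ thus consists of point masses at the $\omega_n$, with weights

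$$
C_n=\frac1V\left|\int\mathbf m\cdot\mathbf b_n^*\,e^{-i\omega_ns}\,d^3x\right|^2. \tag{7}
$$

These are the form factors of eq. (1). The weight $C(I)$ of a band $I$ extends their sum to lossy and overlapping modes.

## 3 Cavity Concept

The choice of cavity follows from one result.

**Theorem.** *Fix $\Omega$ and $\hat{\mathbf k}$. There is a function $\delta(\Delta)$, tending to zero as $\Delta\to\infty$, such that the following holds for both polarizations and every frequency interval $I$ of length $\Delta$.*

*(a) Every passive detector in $\Omega$ satisfies $C(I)\le\dfrac{\Delta}{2\pi V}\,(\Sigma+\delta)$.*

*(b) The empty cavity, with any passive wall impedance, satisfies $C(I)\ge\dfrac{\Delta}{2\pi V}\,(\Sigma-\delta)$.*

*In addition, every passive detector satisfies, for all $\gamma>0$ and all $\omega$,*

$$
0\le\operatorname{Re}Y(\gamma+i\omega)\le\frac{V\sin^2\theta}{4\gamma}\left(1+\sqrt{1+\gamma D}\right)^2. \tag{8}
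$$

The function $\delta$ depends neither on the detector nor on the position of the band. Part (a) therefore also covers detectors tailored to one band and one direction. In SI units, the band-averaged power of the empty cavity is

$$
\overline P=\frac{\omega^2h_0^2B_0^2}{8\mu_0c}\,\Sigma. \tag{9}
$$

This is the Gertsenshtein flux [4] integrated over all chords.

The proof uses two ideas from work on limits in photonics: bandwidth averages as values at complex frequency [16], and local conservation laws [17]. We combine them with a weight that decreases along the GW, as in a Carleman estimate.

**Step 1: a weighted energy inequality.** Let $\parallel$ and $\perp$ refer to $\hat{\mathbf k}$. Split the transverse fields into a forward and a backward wave, and define

$$
\mathbf u=\tfrac12(\mathbf b_\perp+\hat{\mathbf k}\times\mathbf e),\qquad 
\mathbf v=\tfrac12(\mathbf b_\perp-\hat{\mathbf k}\times\mathbf e),\qquad 
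q=4|\mathbf v|^2+|e_\parallel|^2+|b_\parallel|^2 .
$$

The vector $\mathbf S=\operatorname{Re}(\mathbf e\times\mathbf b^*)$ has $S_\parallel=|\mathbf u|^2-|\mathbf v|^2$, so that $q=|\mathbf e|^2+|\mathbf b|^2-2S_\parallel$. Every term of $\mathbf S_\perp$ contains $e_\parallel$ or $b_\parallel$. Hence, for a numerical constant $c_0$,

$$
\mathbf S=|\mathbf u|^2\hat{\mathbf k}+\mathbf S',\qquad|\mathbf S'|\le c_0\left(|\mathbf u|\sqrt q+q\right). \tag{10}
$$

Multiply the two equations (4) by $\mathbf e^*$ and $\mathbf b^*$, add them, and take the real part:

$$
\nabla\cdot\mathbf S+\gamma q+\operatorname{Re}\sigma\,|\mathbf e|^2=\operatorname{Re}\,\mathbf m\cdot(\mathbf u+\mathbf v).
$$

The flux of $\mathbf S$ into each wall is pointwise non-negative. Integrating against any Lipschitz weight $w\ge0$ therefore gives

$$
\int\left(\gamma wq-\nabla w\cdot\mathbf S\right)\le\operatorname{Re}\int w\,\mathbf m\cdot(\mathbf u+\mathbf v). \tag{11}
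$$

The choice $w=1$ shows that $\operatorname{Re}Y\ge0$. Now put $w=1/g-1$ with $0<g<1$, and add $\operatorname{Re}Y$ to both sides:

$$
\operatorname{Re}Y\le\int\left[\frac{\operatorname{Re}\,\mathbf m\cdot(\mathbf u+\mathbf v)}{g}-\frac{\nabla g\cdot\mathbf S}{g^2}-\gamma\,\frac{1-g}{g}\,q\right]. \tag{12}
$$

**Step 2: the bound (8).** Let $g=\frac12+as$ with $1/a=D+x/\gamma$ and $x>1$. Then

$$
4\gamma g(1-g)\ge\gamma(1-a^2D^2)\ge\gamma(1-aD)=ax .
$$

Use $q\ge4|\mathbf v|^2$ and maximize the integrand of (12) over $\mathbf u$ and $\mathbf v$:

$$
\operatorname{Re}Y\le\frac{\sin^2\theta}{4}\int_\Omega\left[\frac1a+\frac1{4\gamma g(1-g)-a}\right]\le\frac{V\sin^2\theta}{4}\left(D+\frac x\gamma\right)\frac{x}{x-1}.
$$

The choice $x=1+\sqrt{1+\gamma D}$ gives (8).

**Step 3: the sharp upper bound.** Let $s_-(\mathbf x_\perp)$ and $s_+(\mathbf x_\perp)$ be the entry and exit points of a chord, so that $\ell=s_+-s_-$. Let $\tilde s_\pm$ and $\tilde\ell$ be the same quantities for a small convex neighbourhood of $\overline\Omega$. By convexity they are Lipschitz on the projection of $\Omega$.

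Take $g=(s-\tilde s_-)/\tilde\ell$. On $\Omega$ this function stays away from 0 and 1, and $\partial_sg=1/\tilde\ell$. For any $0<\tau<1$, eq. (10) and Young's inequality give

$$
\nabla g\cdot\mathbf S\ge(1-\tau)\,|\mathbf u|^2/\tilde\ell-c_1q ,
$$

where $c_1$ depends only on $\tau$ and $g$. For large $\gamma$ the last term of (12) absorbs $c_1q$. Maximizing over $\mathbf u$ and $\mathbf v$ again, we find

$$
\operatorname{Re}Y\le\frac{\sin^2\theta}{4(1-\tau)}\int\ell\,\tilde\ell\;d^2x_\perp+O(1/\gamma).
$$

No constant depends on the detector or on $\omega$. Let $\gamma\to\infty$, then let $\tau\to0$ and shrink the neighbourhood:

$$
\limsup_{\gamma\to\infty}\ \sup_{\omega,\ \text{detectors}}\operatorname{Re}Y(\gamma+i\omega)\le\Sigma/4. \tag{13}
$$

**Step 4: the empty cavity attains it.** Take any sequence of values of $p$ and of wall impedances, with $\gamma\to\infty$. With $w=\frac32D-s$, eq. (11) gives, in $L^2(\Omega)$ norms,

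$$
\|\mathbf u\|^2+\left(\gamma D-\tfrac14\right)\|\sqrt q\|^2\le2D\sqrt V\left(\|\mathbf u\|+\tfrac12\|\sqrt q\|\right).
$$

So $\mathbf u$ is bounded and $\int q\to0$. By (10), $\int|\mathbf S'|\to0$ as well. Pass to a subsequence along which $\mathbf u$ converges weakly to some $\mathbf u_\infty$.

Apply $\hat{\mathbf k}\times$ to the first equation in (4) and add the transverse part of the second. The terms containing $p$ cancel, leaving

$$
2\partial_s\mathbf u=\mathbf m+\nabla_\perp b_\parallel+\hat{\mathbf k}\times\nabla_\perp e_\parallel .
$$

The last two terms tend to zero as distributions. Hence

$$
\mathbf u_\infty=\mathbf u_-(\mathbf x_\perp)+\tfrac12(s-s_-)\,\mathbf m .
$$

It remains to show that the entry value $\mathbf u_-$ vanishes. Let $\zeta(\mathbf x_\perp)\ge0$ be smooth, with compact support inside the projection of $\Omega$. Insert $w=\zeta\,(s_+-s)$ into (11) and drop the term $\gamma wq$. Weak lower semicontinuity of the norm, followed by an integration by parts, gives

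$$
\int\zeta|\mathbf u_\infty|^2\le\operatorname{Re}\int w\,\mathbf m\cdot\mathbf u_\infty=\int w\,\partial_s|\mathbf u_\infty|^2=\int\zeta|\mathbf u_\infty|^2-\int\zeta\,\ell\,|\mathbf u_-|^2\,d^2x_\perp .
$$

Thus $\mathbf u_-=0$, and $Y\to\int\mathbf m\cdot\mathbf u_\infty=\Sigma/4$. Since the sequence was arbitrary, $Y\to\Sigma/4$ uniformly in $\omega$ and in the wall impedance.

**Step 5: from Lorentzians to bands.** For $\gamma\ge1/D$, eqs. (5) and (8) show that each interval of length $\gamma$ has weight $O(\gamma D)$.

Integrate (5) over $\omega\in I$. This replaces the indicator function of $I$ by its convolution with a normalized Lorentzian. At distance $d$ from the nearest end of $I$, the two differ by at most $\min(1,\gamma/d,\gamma\Delta/d^2)$. Summing over intervals of length $\gamma$ gives

$$
C(I)=\frac2{\pi V}\int_I\operatorname{Re}Y(\gamma+i\omega)\,d\omega+O\!\left(\gamma D\ln(2+\Delta/\gamma)\right).
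$$

With $\gamma=\sqrt{\Delta/D}$ the error is $o(\Delta)$. Part (a) now follows from Step 3 and part (b) from Step 4. ∎

By (8), dominated convergence allows both statements to be averaged over the sky.

The theorem suggests the following design. The cavity fills the available volume, contains no partitions, dielectrics or tuners, and is read out over as wide a band as possible.

## 4 Readout Concept

The cylinder has about $6\cdot10^4$ modes below 1 GHz. Collecting the converted radiation on its first arrival at the wall, from any direction, would need of order $k^2A_w/2\pi$ channels. Here $k=\omega/c$ and $A_w=187\ \mathrm{m^2}$ is the wall area. This is $1.3\cdot10^4$ channels at 1 GHz and $1.3\cdot10^6$ at 10 GHz.

Far fewer suffice, because the radiation is reflected many times before it is lost. This is the principle of a reverberation chamber [18]. We prove a version of it within coupled-mode theory. It needs no assumption of chaos and allows degenerate and overlapping modes.

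Let $\mathsf a$ be the vector of amplitudes of a finite set of modes, with frequency matrix $\mathsf\Omega$. Let $\xi$ denote a uniformly random point on the wall together with a uniformly random tangent direction. Write the magnetic field component there as $\phi(\xi)=\mathsf c(\xi)^\dagger\mathsf a$. We normalize it so that the wall loss is $\|\phi\|^2=\mathbb E|\phi(\xi)|^2$. The damping matrix is then $\mathsf\Gamma=\mathbb E\,\mathsf c\mathsf c^\dagger>0$.

Place $N$ loop antennas at independent $\xi_1,\dots,\xi_N$, each extracting the power $(\beta/N)|\phi(\xi_j)|^2$. For a GW drive $\mathsf d$, the steady state obeys

$$
\Big[i(\omega-\mathsf\Omega)+\tfrac12\mathsf\Gamma+\frac{\beta}{2N}\sum_j\mathsf c(\xi_j)\mathsf c(\xi_j)^\dagger\Big]\mathsf a=\mathsf d. \tag{14}
$$

Define

$$
\mathsf G=[i(\omega-\mathsf\Omega)+\tfrac12\mathsf\Gamma]^{-1},\qquad K(\xi,\xi')=\tfrac12\mathsf c(\xi)^\dagger\mathsf G\,\mathsf c(\xi'),\qquad\phi_0=\mathsf c^\dagger\mathsf G\mathsf d .
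$$

Treating $K$ as an integral operator, put $\bar\phi=(1+\beta K)^{-1}\phi_0$ and $\chi=(1+\beta K^\dagger)^{-1}\bar\phi$. The function $\bar\phi$ is the wall field of an empty cavity whose surface resistance is increased by the factor $1+\beta$. That cavity absorbs the power $P_\beta=(1+\beta)\|\bar\phi\|^2$, and part (b) of the theorem applies to it.

**Proposition 1.** *Suppose that $\|K(\xi,\xi)\chi(\xi)\|\le\Lambda\|\chi\|$, as holds for $\Lambda=\sup_\xi|K(\xi,\xi)|$. Then the mean power delivered to the antennas is at least*

$$
\frac{\beta}{1+\beta}\;\frac{P_\beta}{(1+\beta\Lambda/N)^2+\beta^2\Lambda/N}. \tag{15}
$$

*For $\beta=2$ and $N\ge25\Lambda$ this exceeds $P_\beta/2$.*

*Proof.* The identity $\mathsf G+\mathsf G^\dagger=\mathsf G\mathsf\Gamma\mathsf G^\dagger$ gives $K+K^\dagger\ge0$. So the inverses above exist, and $\|\chi\|\le\|\bar\phi\|$. The same identity gives

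$$
\mathbb E_\xi|K(\xi',\xi)|^2=\operatorname{Re}K(\xi',\xi'). \tag{16}
$$

By (14), the antenna fields satisfy $\phi_j+\frac\beta N\sum_lK(\xi_j,\xi_l)\phi_l=\phi_0(\xi_j)$. Set

$$
z_j=\chi(\xi_j)+\frac\beta N\sum_lK(\xi_l,\xi_j)^*\chi(\xi_l).
$$

Then $\sum_jz_j^*\phi_j=\sum_j\chi(\xi_j)^*\phi_0(\xi_j)$, whose mean is $N\|\bar\phi\|^2$. The Cauchy–Schwarz inequality yields

$$
\|\bar\phi\|^4\le\mathbb E|z_1|^2\;\mathbb E|\phi_1|^2 .
$$

Given $\xi_1$, the mean of $z_1$ is

$$
\left(1-\tfrac1N\right)\bar\phi(\xi_1)+\tfrac1N\left[1+\beta K(\xi_1,\xi_1)^*\right]\chi(\xi_1),
$$

whose norm is at most $(1+\beta\Lambda/N)\|\bar\phi\|$. The terms with $l\ne1$ are conditionally independent. By (16), their total variance, averaged over $\xi_1$, is at most $(\beta^2\Lambda/N)\|\chi\|^2$. So $\mathbb E|z_1|^2$ is at most $\|\bar\phi\|^2$ times the second denominator in (15). The mean antenna power is $\beta\,\mathbb E|\phi_1|^2$, and (15) follows. ∎

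The bound can be integrated over frequencies and directions. Some fixed placement of the antennas therefore achieves the integrated bound.

We only estimate $\Lambda$, assuming that the reactance due to distant modes is matched out. Averaged over the wall and over frequency, $\operatorname{Re}K(\xi,\xi)$ is $\pi/2$ times the damping rate times the mode density. The mode density is $Vk^2/(\pi^2c)$ and the mean damping rate is $4R_sA_w/(3\mu_0V)$, where $R_s$ is the surface resistance [18].

The value $Q=10^6$ of [6] corresponds to $R_s=0.365\ \mathrm{m\Omega}$ at 48 MHz. We extrapolate with $R_s\propto f^{2/3}$, as for copper in the anomalous skin regime. This gives

$$
\overline{\operatorname{Re}K}=\frac{2R_sk^2A_w}{3\pi\mu_0c}=0.13\left(\frac f{1\ \mathrm{GHz}}\right)^{8/3}.
$$

On an isolated doublet the wall average is 2. We thus expect $\Lambda$ to be a few at 1 GHz and of order $10^2$ at 10 GHz. This means of order a hundred and a few thousand antennas, respectively.

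## 5 Expected Sensitivity

Angle brackets denote the average over directions and over the two polarizations.

**The summed form factor.** Let $A(\rho)$ be the overlap area of two discs of radius $R$ at distance $\rho$. Writing $\ell^2$ as an integral over pairs of points on a chord gives

$$
\langle\Sigma\rangle=\frac1{2\pi}\int_{|z|<L} d^3r\,\frac{\rho^2A(\rho)\,(L-|z|)}{(\rho^2+z^2)^2}=L\int_0^{2R}A(\rho)\arctan\frac L\rho\;d\rho .
$$

The integrals of $A$, $\rho A$ and $\rho^3A$ are $8R^3/3$, $\pi R^4/2$ and $\pi R^6/2$. With $x-x^3/3\le\arctan x\le x$ we obtain

$$
0\le\langle\Sigma\rangle-\left(\frac{4\pi}3R^3L-\frac\pi2R^4\right)\le\frac{\pi R^6}{6L^2}. \tag{17}
$$

Hence $\langle\Sigma\rangle\approx528\ \mathrm{m^4}$. The modes carry a mean total form factor of 9.7 per GHz.

Eq. (2) can be checked at low frequency for a wave along $\hat{\mathbf x}$ with $\mathbf m=\hat{\mathbf y}$. Only the $\mathrm{TM}_{mn0}$ modes survive the integral over $z$ in (7). They have $kR=j_{mn}$, a zero of $J_m$, and

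$$
\mathbf b=\frac{\nabla\psi\times\hat{\mathbf z}}{k},\qquad\psi=\frac{J_m(kr)\,e^{im\varphi}}{\sqrt V\,|J_m'(j_{mn})|}.
$$

One integration by parts and the Bessel expansion of the plane wave give

$$
C_{mn0}=J_m'(j_{mn})^2,\qquad m\in\mathbb Z. \tag{18}
$$

Consider $5<kR<13$, which is 99 to 258 MHz. For $|m|=0,\dots,8$, the tabulated values [19] contribute 0.244, 0.305, 0.486, 0.302, 0.252, 0.215, 0.103, 0.090 and 0.080. Their sum is 2.08. Eq. (2) with $\Sigma=16R^3L/3$ predicts 2.16, so in this case it is already accurate to 4%.

**The fundamental mode.** The $\mathrm{TM}_{010}$ mode lies at $f_0=47.8$ MHz, with $k_0=1.002\ \mathrm m^{-1}$. Its field is $\mathbf b\propto J_1(k_0r)\hat{\boldsymbol\varphi}$, and it couples to one polarization only:

$$
C_{010}=\frac{\sin^2\theta\ \mathrm{sinc}^2\!\left(\frac12k_0L\cos\theta\right)}{J_1(j_{01})^2}\left[\frac2{R^2}\int_0^RJ_1(k_0r)J_1(k_0r\sin\theta)\,r\,dr\right]^2 .
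$$

The function $2y^{-2}\int_0^yxJ_1(x)^2dx$ has derivative $2J_0(y)J_2(y)/y$, so it increases up to $y=j_{01}$. By Cauchy–Schwarz, the bracket is therefore at most $J_1(j_{01})^2=0.2695$. The maximum of $C_{010}$ is 0.2695, in agreement with [10], and

$$
\langle C_{010}\rangle\le\frac{0.2695}2\int_0^1(1-x^2)\,\mathrm{sinc}^2(5.01x)\,dx<0.037. \tag{19}
$$

**Monochromatic signals.** We follow the conventions of [6]. All absorbed power is counted and compared with $k_BT_{sys}\sqrt{\Delta\nu/t_{int}}$. For $T_{sys}=2$ K, $\Delta\nu=180$ Hz and $t_{int}=10^5$ s, this is $1.17\cdot10^{-24}$ W. The antenna outputs are combined coherently for each trial direction.

The fundamental mode then reaches $h_0=3.5\cdot10^{-24}$ in its best direction, slightly short of the estimate in [6]. With the sky-averaged power it reaches no better than $9.5\cdot10^{-24}$.

Every $\mathrm{TM}_{mn0}$ doublet $\pm m$ has a better peak sensitivity. These modes have $Q=\omega\mu_0R/[2R_s(1+R/L)]\propto f^{1/3}$. For $x>m\ge1$ one has $J_m^2+Y_m^2<2/(\pi\sqrt{x^2-m^2})$ [20]. With the Wronskian this gives $J_m'(j)^2>2\sqrt{j^2-m^2}/(\pi j^2)$ at $j=j_{mn}$. By (1) and (18),

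$$
\frac{P_{\pm m,n,0}}{P_{010}}>1.46\;j^{1/3}\sqrt{1-m^2/j^2}>1.9. \tag{20}
$$

The last step uses $j>m(1+t)$ with $t=1.855\,m^{-2/3}$ [21], which implies

$$
j^{2/3}(1-m^2/j^2)>1.855\,(2+t)(1+t)^{-4/3}>1.76 .
$$

The ideal cylinder has about 300 such doublets below 1 GHz. Each reaches $h_0<2.6\cdot10^{-24}$ at perpendicular incidence, and the best reach $1.5\cdot10^{-24}$.

For an unknown frequency and direction, the relevant quantity is the mean power (9). It meets the same threshold at

$$
h_0\simeq1.0\cdot10^{-22}\,\left(1\ \mathrm{GHz}/f\right). \tag{21}
$$

Near 10 GHz, the strain sensitivity averaged over a wide band thus about equals the sky-averaged sensitivity of the fundamental mode on resonance.

**Inspirals.** Consider a circular binary with chirp mass $\mathcal M$, distance $d$ and inclination $\iota$. Its spectrum is [22]

$$
\left(|\tilde h_+|,|\tilde h_\times|\right)=\mathcal Af^{-7/6}\left(\frac{1+\cos^2\iota}2,|\cos\iota|\right),\qquad 
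\mathcal A=\sqrt{\frac5{24}}\,\frac{c}{\pi^{2/3}d}\left(\frac{G\mathcal M}{c^3}\right)^{5/6}.
$$

Suppose the receivers collect a fraction $\epsilon$ of the deposited energy and have independent white noise of temperature $T_{sys}$. A matched filter then gives $\mathrm{SNR}^2=2\epsilon W/(k_BT_{sys})$. Averaging (6) over orientations,

$$
\langle\mathrm{SNR}^2\rangle=\frac{32\pi^2}5\,\frac{\epsilon\,U\mathcal A^2}{k_BT_{sys}f_0^{1/3}}\;\mathcal F,\qquad 
\mathcal F=\int\left(\frac{f_0}f\right)^{1/3}\langle dC\rangle, \tag{22}
$$

where the integral runs over the frequencies that are read out. At 2 K, the root-mean-square SNR equals 10 at the distance

$$
d=0.93\ \mathrm{AU}\;\sqrt{\epsilon\mathcal F}\,\left(\frac{\mathcal M}{10^{-8}M_\odot}\right)^{5/6}. \tag{23}
$$

For the empty cavity read out from $f_1$ to $f_2$, the theorem and partial summation give

$$
\mathcal F\simeq\frac{3k_0\langle\Sigma\rangle}{4\pi V}\;\frac{f_2^{2/3}-f_1^{2/3}}{f_0^{2/3}}=0.70\;\frac{f_2^{2/3}-f_1^{2/3}}{f_0^{2/3}}. \tag{24}
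$$

The relative error tends to zero as $f_2\to\infty$. By part (a), no passive detector exceeds (24) at this order.

Narrow-band designs, in contrast, have a fixed ceiling. It applies to any shape or number of cells, and in particular to stacks like those of [9].

**Proposition 2.** *Place any number of disjoint cavities in the cylinder. Read out each at one resonance frequency of its own, including all modes degenerate with it. Then*

$$
\mathcal F\le\frac23\left[k_0^2\left(\frac{R^2}5+\frac{L^2}{60}\right)\right]^{1/6}<0.80. \tag{25}
$$

*Proof.* Let cavity $\Omega_j$ have volume $V_j$ and wave number $k_j$. Each mode $\mathbf b_n$ is the curl of a field whose tangential part vanishes on the wall, so $\int\mathbf b_n=0$. We may therefore replace $e^{-ik_js}$ by $e^{-ik_js}-1$ in (7). Bessel's inequality, applied to both forms, gives

$$
V\sum_nC_n\le\sin^2\theta\,\min\Big(V_j,\ k_j^2\!\int_{\Omega_j}\!s^2\Big)\le\sin^2\theta\;V_j^{5/6}\Big(k_j^2\!\int_{\Omega_j}\!s^2\Big)^{1/6}.
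$$

The weight $(k_0/k_j)^{1/3}$ in $\mathcal F$ cancels the dependence on $k_j$. Hölder's inequality for the sum over $j$ yields

$$
\mathcal F\le\left\langle\sin^2\theta\left[k_0^2\left(\frac{R^2}4\sin^2\theta+\frac{L^2}{12}\cos^2\theta\right)\right]^{1/6}\right\rangle .
$$

Under the probability weight $\frac32\sin^2\theta$, the mean of $\sin^2\theta$ is $4/5$. Jensen's inequality then gives (25). ∎

For the nine-cell cavity of [12], the 18 overlaps tabulated for its benchmark wave give $\sum\eta^2\approx1.0\cdot10^{-3}$. With a volume of 25 litres and $f\approx1.55$ GHz, this means $\sum C_n\approx0.09$. Table 1 compares the options.

| Detector in the CMS volume | $\mathcal F$ | $d$ [AU] | $\sqrt{\mathcal F/0.037}$ |
|---|---|---|---|
| Fundamental mode [6] | < 0.037 | < 0.18 | < 1 |
| Volume filled with the cavities of [12], benchmark wave | 0.03 | 0.16 | 0.9 |
| Any array of single-frequency cavities | < 0.80 | < 0.84 | < 4.7 |
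| Empty cavity, 0.1–1 GHz | 4.2 | 1.9 | 10.6 |
| Empty cavity, 0.1–3 GHz | 9.9 | 2.9 | 16 |
| Empty cavity, 0.1–10 GHz | 23 | 4.5 | 25 |

*Table 1. Inspiral range for $\mathcal M=10^{-8}M_\odot$, $T_{sys}=2$ K, $\mathrm{SNR}=10$ and $\epsilon=1$. The inequalities are proved bounds. The last three rows are leading-order values from eq. (24), for which the theorem gives no numerical error bar.*

Three practical points qualify these gains.

1. **Calibration.** The matched filter needs the phase of the response across the band. Without it most of the gain is lost. By reciprocity, the response of antenna $j$ is proportional to $\int\mathbf m\cdot\mathbf H_j\,e^{-iks}d^3x$, where $\mathbf H_j$ is the field produced when that antenna transmits. These fields would have to be mapped in the cold cavity.
2. **Efficiency.** With $\epsilon=1/2$, as in Proposition 1, the ranges shrink by $\sqrt2$.
3. **Trials.** A broadband search has more templates. The threshold scales roughly as $\sqrt{2\ln N_{trials}}$, so going from $10^{10}$ to $10^{30}$ trials would cost a factor of 1.7.

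## 6 Conclusion

We have shown that the wide-band GW signal of any passive detector in a uniform magnetic field is limited by the integral of the squared chord length of the magnet volume. An empty convex cavity attains this limit over the whole sky.

The cylinder proposed for CMS is therefore already the optimal broadband converter for its volume, but its fundamental mode receives less than 1% of the inspiral energy deposited below 1 GHz. Reading out the other modes extends the range by about an order of magnitude, before the costs listed above. It also provides hundreds of lines whose peak strain sensitivity exceeds that of the fundamental mode.

For the masses considered, the range remains within the solar system, in line with [9]. The theorem shows that reshaping a passive cavity cannot change this. Larger gains require lower noise, a larger or stronger magnet, or a detector outside our assumptions, such as a pumped cavity or a magnetic Weber bar [23]. The multi-antenna readout and its calibration can be tested in a small copper cavity without a magnet.
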